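# Finite functional relations for zeta-functions of root systems and the non-vanishing of signed sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a root system $\Delta$ of rank $r$ and a subset $I\subset\{1,\dots,r\}$, Komori, Matsumoto and Tsumura attached a signed sum $S$ of zeta-functions of root systems, and expanded it in an infinite series involving Bernoulli functions. We give a finite formula for $S$, valid for every $I$. In types $A,B,C,D$ and $G_2$ it expresses $S$ by zeta-functions of root systems of rank at most $|I|$. In each of the types $E_6,E_7,E_8,F_4$ we prove that such a reduction fails for some $I$. We also give a necessary and sufficient condition for $S$ to vanish identically. It holds for arbitrary exponents when $|I|=r-1$, and for arbitrary $I$ in all the cases previously tested by Poincaré polynomials.

## 1. Introduction

We write $\mathbb N=\{1,2,\dots\}$ and $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $\Delta$ be an irreducible reduced root system of rank $r\ge2$ in a Euclidean space $V$. It has positive roots $\Delta_+$, simple roots $\alpha_i$, fundamental weights $\lambda_i$, weight lattice $P$, coroot lattice $Q^\vee$, reflections $\sigma_\alpha$ and Weyl group $W$. We regard a coroot as the linear form $\alpha^\vee(v)=\langle\alpha^\vee,v\rangle$. With $P_{++}=\bigoplus_i\mathbb N\lambda_i$ and $\mathbf y\in V$, the zeta-function of $\Delta$ is
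$$
\zeta_r(\mathbf s,\mathbf y;\Delta)=\sum_{\lambda\in P_{++}}e(\langle\mathbf y,\lambda\rangle)\prod_{\alpha\in\Delta_+}\alpha^\vee(\lambda)^{-s_\alpha}.
$$
It converges absolutely when all $\Re s_\alpha\ge1$, because the highest coroot is at least $\prod_i\alpha_i^\vee(\lambda)^{1/r}$.

Tsumura [11] found a functional relation between the zeta-function of $A_2$ and the Riemann zeta-function. Komori, Matsumoto and Tsumura [3] explained such relations by a signed sum $S$ attached to a set $I$ of simple roots. Their main theorem [5, Theorem 2.3] writes $S$ as an infinite series whose coefficients are generalized Bernoulli functions. Two questions remain.

The first is whether this series is a finite combination of zeta-functions of root systems of lower rank. In [5] such relations are derived for $|I|=1$ and for $A_{r-1}\subset A_r$. The generating functions are also made explicit for $C_{r-1}\subset C_r$ in [5], and for $B_{r-1}\subset B_r$, $D_{r-1}\subset D_r$ and $A_1^2\subset A_3$ in [6]. It is pointed out in [5, Section 3] that a reduction might not exist in general. We prove that it exists for all $I$ exactly when $\Delta$ is classical or of type $G_2$.

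The second is whether $S$ vanishes identically. The test of [5] uses Poincaré polynomials, and gives a sufficient condition for non-vanishing when the exponents are $W$-invariant. We replace it by a necessary and sufficient condition, and we also treat exponents with no symmetry.

Our starting point is that a rational lattice sum localizes at the vertices of its hyperplane arrangement. This is due to Szenes [9], [10, Section 3]; see also [4]. We include a short proof in the form we need.

## 2. The main formulas

Let $\emptyset\ne I\subsetneq\{1,\dots,r\}$, and let $V_I$ be the span of the $\alpha_i$ with $i\in I$. Put
$$
\Delta_I=\Delta\cap V_I,\quad \Delta_{I+}=\Delta_+\cap V_I,\quad \Delta^*=\Delta_+\setminus\Delta_I,\quad N=V_I^\perp,\quad M=P\cap N,\quad \Delta^\perp=\Delta_+\cap N .
$$
Let $P_I=\bigoplus_{i\in I}\mathbb Z\lambda_i$ and $P_{I++}=\bigoplus_{i\in I}\mathbb N\lambda_i$. We fix $s_\alpha=k_\alpha\in\mathbb N$ for $\alpha\in\Delta^*$, and put $K=\sum k_\alpha$. The group $W$ acts by $(w\mathbf s)_\alpha=s_{w^{-1}\alpha}$, where $s_{-\alpha}=s_\alpha$. The signed sum is the following function of $(s_\alpha)_{\alpha\in\Delta_{I+}}$:
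$$
S=\sum_{\substack{w\in W\\ \Delta_{I+}\subset w\Delta_+}}\Bigl(\prod_{\alpha\in\Delta_+\setminus w\Delta_+}(-1)^{k_\alpha}\Bigr)\zeta_r(w^{-1}\mathbf s,w^{-1}\mathbf y;\Delta).
\tag{2.1}
$$
Joining the Weyl chambers, as in [3], gives
$$
S=\sum_{\nu\in P_{I++}}g(\nu)\prod_{\alpha\in\Delta_{I+}}\alpha^\vee(\nu)^{-s_\alpha},\qquad
g(\nu)={\sum_{\lambda\in\nu+M}}'e(\langle\mathbf y,\lambda\rangle)\prod_{\alpha\in\Delta^*}\alpha^\vee(\lambda)^{-k_\alpha}.
\tag{2.2}
$$
A prime always means that terms with a zero denominator are omitted. The series $g(\nu)$ converges absolutely, so it is continuous in $\mathbf y$. By the uniqueness of Dirichlet coefficients, $S\equiv0$ if and only if $g=0$ on $P_{I++}$.

A *face* is a cone $F=w\sum_{j\in J}\mathbb R_{>0}\lambda_j$ with $w\in W$ and $J\subset\{1,\dots,r\}$. Write $[F]$ for its span. We call $F$ *admissible* if $\alpha_i^\vee>0$ on $F$ for all $i\in I$ and $[F]\cap N=0$. Then $1\le\dim F\le|I|$, the set $\Phi_F=\Delta_+\cap F^\perp$ lies in $\Delta^*$, and the group
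$$
X_F=\bigl((P+N)\cap[F]\bigr)\big/\bigl(P\cap[F]\bigr)
$$
is finite. For a coset $\xi\in X_F$ with representative $v_\xi$, put
$$
\zeta_{F,\xi}(\mathbf s,\mathbf y)=\sum_{v\in F\cap\xi}\frac{e(\langle\mathbf y,v\rangle)}{\prod_{\alpha\in\Delta_+\setminus\Phi_F}\alpha^\vee(v)^{s_\alpha}},\qquad
C_{F,\xi}(\mathbf y)={\sum_{\mu\in(P-v_\xi)\cap N}}'\ \frac{e(\langle\mathbf y,\mu\rangle)}{\prod_{\alpha\in\Phi_F}\alpha^\vee(\mu)^{k_\alpha}} .
$$

The *walls* are the hyperplanes $\langle\mathbf y,\mu\rangle=n$, where $n\in\mathbb Z$ and $\mu$ is a primitive vector of $M$ on a line cut out of $N$ by coroots. The components of their complement are the *cells*. On each cell the distribution $C_{F,\xi}$ is a polynomial. It is a multiple Bernoulli polynomial, computable by [4] or [10]. Let $D_\gamma$ be $(2\pi\sqrt{-1})^{-1}$ times the derivative in the direction $\gamma^\vee$.

**Theorem 2.1.** *Let $\mathbf y\in V$, and take the polynomials $C_{F,\xi}$ on a cell whose closure contains $\mathbf y$. When the $\Re s_\alpha$ $(\alpha\in\Delta_{I+})$ are large,*
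$$
S=\sum_{F\ \mathrm{admissible}}\ \sum_{\xi\in X_F}\ \sum_{\mathbf l}\Bigl(\prod_{\gamma\in\Delta^*\setminus\Phi_F}\binom{-k_\gamma}{l_\gamma}D_\gamma^{l_\gamma}\,C_{F,\xi}\Bigr)(\mathbf y)\ \zeta_{F,\xi}(\mathbf s+\mathbf l,\mathbf y).
\tag{2.3}
$$
*Here $\mathbf l$ runs over the vectors of non-negative integers supported on $\Delta^*\setminus\Phi_F$ with $\sum l_\gamma\le\sum_{\alpha\in\Phi_F}k_\alpha$.*

We say that $S$ *reduces to rank $m$* if, for large $\Re s_\alpha$, it is a finite sum of absolutely convergent series
$$
c\Bigl(\prod_{\alpha\in\Delta_{I+}}\rho_\alpha^{s_\alpha}\Bigr)\zeta_{m'}(\mathbf s',\mathbf y';\Delta'),\qquad s'_\beta=l_\beta+\sum_{\iota(\alpha)=\beta}s_\alpha .
\tag{2.4}
$$
Here $\Delta'$ is any reduced root system of rank $m'\le m$, possibly reducible, and $\iota:\Delta_{I+}\to\Delta'_+$ is any map. Also $c\in\mathbb C$, $\rho_\alpha\in\mathbb Q_{>0}$ and $l_\beta\in\mathbb Z$.

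**Theorem 2.2.**

(i) *If $\Delta$ is of type $A_r,B_r,C_r,D_r$ or $G_2$, then $S$ reduces to rank $|I|$ for all $I$, $\mathbf k$ and $\mathbf y$. For $A_r$ only systems $\Delta'$ of type $A$ are needed, and for $B_r,C_r,D_r$ only systems of type $B$.*

(ii) *Let $(\Delta,\Delta_I)$ be $(E_6,D_5)$, $(E_7,E_6)$, $(E_8,E_7)$ or $(F_4,B_3)$, and let $k_\alpha$ be even for $\alpha\in\Delta^\perp$. Then there is no $\mathbf y$ for which $S$ reduces to rank $r-1$.*

For the second question, consider the condition

**(R)** some $\alpha\in\Delta^\perp$ has $k_\alpha$ odd, $\sigma_\alpha\mathbf k=\mathbf k$ and $\langle\alpha,\mathbf y\rangle\in\mathbb Z$.

This condition implies $S\equiv0$. Indeed, $\sigma_\alpha$ preserves $\nu+M$ and the exponential factor in (2.2). The positive roots $\gamma\neq\alpha$ that it makes negative come in pairs $\{\gamma,-\sigma_\alpha\gamma\}$ with equal exponents. So $\sigma_\alpha$ changes the sign of the summand.

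**Theorem 2.3.** *In each of the following cases, $S\equiv0$ if and only if* (R) *holds.*

(a) *$|I|=r-1$, with $\mathbf k$ and $\mathbf y$ arbitrary.*

(b) *All $k_\alpha$ are even, with $I$ and $\mathbf y$ arbitrary. Here $S$ never vanishes identically.*

(c) *All $k_\alpha$ are equal, with $I$ and $\mathbf y$ arbitrary.*

(d) *$k_\alpha$ depends only on the length of $\alpha$ and $\mathbf y=\mathbf 0$, with $I$ arbitrary.*

Case (d) decides all the cases examined in [5, Section 6]: $S$ vanishes exactly when some root orthogonal to $\Delta_I$ has an odd exponent. For example, for odd exponents the Poincaré polynomial vanishes for $A_{r-1}\subset B_r$ $(r\ge3)$ and for $E_6\subset E_7$, but $S\not\equiv0$ there.

The equivalence can fail outside (a)–(d), already for $|I|=r-2$ (Example 4.2). We do not classify the vanishing in that remaining range.

Section 3 deduces Theorem 2.2(i) from Theorem 2.1, and Section 4 gives examples. The other proofs are in Sections 5–8.

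## 3. Functional relations of classical type

*Proof of Theorem 2.2(i).* Let $\Delta$ be classical, in its standard coordinates. Put $\widetilde\Delta=\Delta$ in type $A$, and $\widetilde\Delta=B_r$ otherwise. Each face of $\Delta$ is a disjoint union of faces of $\widetilde\Delta$. So each series in (2.3) splits into sums over lattice cosets in faces $F'$ of $\widetilde\Delta$, with $1\le m=\dim F'\le|I|$.

In type $A$, the coordinates of a point of $F'$ take values $z_1>\dots>z_{m+1}$ in a fixed pattern. In the other types they take values among $0,\pm z_1,\dots,\pm z_m$ in a fixed pattern, with $z_1>\dots>z_m>0$. This identifies $F'$ with the fundamental chamber of $\Delta'=A_m$ or $B_m$. Each coroot of $\Delta$ restricts to a rational multiple of a positive coroot of $\Delta'$, and for $\Delta_{I+}$ the multiple is positive.

After a rational dilation, the coset lies in the weight lattice of $\Delta'$. Its indicator function is then a finite combination of characters, so we obtain terms of the form (2.4). They converge absolutely for large $\Re s_\alpha$, because the $\alpha_i^\vee$ $(i\in I)$ span the dual of $[F']$.

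For $G_2$ every admissible face is a ray, and the same argument applies with $\Delta'=A_1$. ∎

## 4. Examples

In this section $\mathbf y=\mathbf 0$.

**Example 4.1.** Take $A_3$ with $I=\{1,3\}$, a pair considered in [6], and let all $k_\alpha=1$. For $\nu=m\lambda_1+n\lambda_3$ we have
$$
g(\nu)=\frac4{m^2n^2}+\frac2{mn(m+n)^2}-\frac2{mn(m-n)^2}\quad(m\ne n),\qquad g(\nu)=\frac7{2m^4}-\frac{\pi^2}{3m^2}\quad(m=n).
$$
Write $s,t$ for the two variables and $\zeta_2(a,b,c)=\sum_{m,n\ge1}m^{-a}n^{-b}(m+n)^{-c}$. Then
$$
\begin{aligned}
S={}&4\zeta_2(s+2,t+2,0)+2\zeta_2(s+1,t+1,2)-2\zeta_2(s+1,2,t+1)\\
&-2\zeta_2(t+1,2,s+1)+\tfrac72\zeta(s+t+4)-\tfrac{\pi^2}3\zeta(s+t+2).
\end{aligned}
$$

In the next two examples the coroots are $x_i-x_j$, with exponents $k_{ij}$, and $I=\{1\}$. Thus $x_1,x_2$ are fixed in the sum $g(\nu)$.

**Example 4.2.** In $A_3$ take $k_{13}=k_{23}=k_{34}=1$ and $k_{14}=k_{24}=2$. The substitution $x_j\mapsto x_1+x_2-x_j$ $(j=3,4)$ changes the sign of the summand. Hence $S\equiv0$, although (R) fails.

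**Example 4.3.** In $A_4$ take $k_{34}=k_{35}=k_{45}=1$, and $(k_{1j},k_{2j})=(2,2),(1,2),(2,1)$ for $j=3,4,5$. Put $f_j(x)=(x_1-x)^{-k_{1j}}(x_2-x)^{-k_{2j}}$. Symmetrizing in $x_3,x_4,x_5$ turns the summand into
$$
\frac{\det(f_j(x_i))_{3\le i,j\le5}}{6(x_3-x_4)(x_3-x_5)(x_4-x_5)} .
$$
Since $f_4-f_5=(x_1-x_2)f_3$, we get $S\equiv0$.

The same symmetrization computes the sum of the coefficients in (2.1). It is the determinant of the signs of $f_3,f_4,f_5$ on the three intervals cut out by $x_1,x_2$. The rows are $(1,-1,-1)$, $(1,1,-1)$ and $(1,1,1)$, so the sum is $4$. Thus, without invariance of the exponents, a non-zero Poincaré polynomial does not imply $S\not\equiv0$.

## 5. Proof of Theorem 2.1

Until the final proof of this section, $M$ is any lattice in $P\otimes\mathbb Q$, with real span $N$ of dimension $d$. Let $\Lambda$ be a coset of $M$ in $P\otimes\mathbb Q$. Let $\mathcal A$ be a finite family of rational linear forms on $V$ whose restrictions span $N^*$, with exponents $k_a\in\mathbb N$ of sum $K$. Define the distribution
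$$
Z_{\mathcal A}(\Lambda)={\sum_{\lambda\in\Lambda}}'e(\langle\mathbf y,\lambda\rangle)\prod_{a\in\mathcal A}a(\lambda)^{-k_a}.
$$
Walls and cells are defined as in Section 2, with $\mathcal A$ in place of the coroots. A *vertex* is a point $v\in\Lambda+N$ such that $\mathcal A_v=\{a\in\mathcal A: a(v)=0\}$ spans $N^*$. For a linear form $a$, let $D_a$ be the derivation that multiplies $e(\langle\mathbf y,\lambda\rangle)$ by $a(\lambda)$.

**Lemma 5.1** (cf. [10, Section 3]). *On each cell, $C_v=Z_{\mathcal A_v}(\Lambda-v)$ is a polynomial for every vertex $v$, and*
$$
Z_{\mathcal A}(\Lambda)=\sum_v e(\langle\mathbf y,v\rangle)\prod_{a\notin\mathcal A_v}(a(v)+D_a)^{-k_a}\,C_v .
\tag{5.1}
$$
*The negative powers are expanded by the binomial series.*

*Proof.* Suppose $\mathcal B\subset\mathcal A$ does not span $N^*$. Choose a wall vector $\mu$ on which $\mathcal B$ vanishes. The Fourier coefficients of $\prod_{a\notin\mathcal B}D_a^{k_a+1}Z_{\mathcal A}(\Lambda)$ are polynomials of bounded degree along each progression $\lambda+\mathbb Z\mu$. This distribution is therefore killed by a power of $1-e(\langle\mathbf y,\mu\rangle)$, so it vanishes on the cell. Moreover, $D_b-b(\Lambda)$ kills $Z_{\mathcal A}(\Lambda)$ for every linear form $b$ vanishing on $N$.

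The common complex zeros of the symbols of all these operators are the vertices. By the Nullstellensatz and the Chinese remainder theorem, on the cell
$$
Z_{\mathcal A}(\Lambda)=\sum_ve(\langle\mathbf y,v\rangle)Q_v
$$
with polynomials $Q_v$. The pair $(\mathcal A_v,\Lambda-v)$ has the single vertex $0$, so $C_v$ is a polynomial too. Comparison of Fourier coefficients gives
$$
\prod_{a\notin\mathcal A_v}D_a^{k_a+1}\,Z_{\mathcal A}(\Lambda)=\prod_{a\notin\mathcal A_v}D_a\,\bigl(e(\langle\mathbf y,v\rangle)C_v\bigr).
$$
Take the coefficient of $e(\langle\mathbf y,v\rangle)$. Since $a(v)+D_a$ is invertible on polynomials when $a(v)\ne0$, we obtain (5.1). ∎

For a finite set of indices $a$, let $d\mathsf m=\prod_a t_a^{k_a-1}\exp(-t_a)\,dt_a/(k_a-1)!$ on the positive orthant. As formal power series,
$$
\prod_a(1+z_a)^{-k_a}=\int\exp\Bigl(-\sum_at_az_a\Bigr)d\mathsf m .
\tag{5.2}
$$
This identity gives a well-known proof of Hunter's theorem [2] that complete symmetric functions of even degree are positive. We apply it inductively.

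**Lemma 5.2.** *Assume that $\Lambda\subset N$ and that no $a\in\mathcal A$ vanishes on $N$. Let $C$ be the polynomial given by $Z_{\mathcal A}(\Lambda)$ on a cell.*

(i) *$\deg C\le K$.*

(ii) *If $\Lambda=M$ and all $k_a$ are even, then the form $T(u)=(-1)^dD_u^KC/K!$ on $N^*$ is non-negative and not identically zero.*

*Proof.* We use induction on $d$. For $d=0$ we have $\mathcal A=\emptyset$ and $C=1$.

Let $u\in N^*\setminus\{0\}$ be integral on $\Lambda$, and put $\Lambda_n=\Lambda\cap\{u=n\}$. Let $v$ run over the vertices of the affine hyperplane $u=1$ of $N$. For $n\ne0$ the vertices of $u=n$ are the points $nv$, and the set $\Lambda_n-nv$ is periodic in $n$. Lemma 5.1 and the induction hypothesis give, on a cell for these slices,
$$
Z_{\mathcal A}(\Lambda_n)=\sum_ve(n\langle\mathbf y,v\rangle)\sum_{j=0}^Kp_{v,j}(n)\,n^{-j}\qquad(n\neq0).
\tag{5.3}
$$
Here $p_{v,j}(n)$ is a polynomial in $\mathbf y$ and is periodic in $n$. We define it at $n=0$ by periodicity. In case (ii), let $T_v$ be the form attached to $\mathcal A_v$ and $M\cap\ker u$. Then (5.2) gives
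$$
(-1)^{d-1}p_{v,K}(0)=\prod_{a\notin\mathcal A_v}a(v)^{-k_a}\int T_v\Bigl(\sum_{a\notin\mathcal A_v}\frac{t_a\,a}{a(v)}\Bigr)d\mathsf m\ \ge0 .
\tag{5.4}
$$

For $j\ge1$ we have $D_u^jZ_{\mathcal A}(\Lambda)=\sum_{n\ne0}n^jZ_{\mathcal A}(\Lambda_n)$. If $p$ is periodic and $l\ge0$, the distribution $\sum_{n\in\mathbb Z}p(n)n^le(nx)$ has discrete support. So on a suitable small ball in the cell, (5.3) yields
$$
D_u^{K+1}C=0,\qquad D_u^KC=-\sum_vp_{v,K}(0).
$$
The multiples of the forms $u$ considered here are dense in $N^*$. This proves (i), and $T\ge0$ in (ii).

Finally let $\Lambda=M$. By inclusion–exclusion, $\prod_aD_a^{k_a}C=\sum_{\mathcal B}(-1)^{|\mathcal B|}$, where $\mathcal B$ runs over the subfamilies spanning $N^*$. This sum is the Möbius invariant of the geometric lattice of $\mathcal A$, which is non-zero [8]. Hence $T\ne0$. ∎

*Proof of Theorem 2.1.* Apply Lemma 5.1 to $g(\nu)$. The cells do not depend on $\nu$, and the formula extends to the closure of a cell by continuity.

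A point of $\nu+N$ lying in a face $F$ is a vertex if and only if $[F]\cap N=0$. So, as $\nu$ runs over $P_{I++}$, the vertices run exactly once through the points of $P+N$ in the admissible faces. For such a point $v\in F\cap\xi$ we have $\nu+M-v=(P-v)\cap N$, so $C_v=C_{F,\xi}$. Also $\alpha^\vee(v)=\alpha^\vee(\nu)$ for $\alpha\in\Delta_I$.

Substituting (5.1) into (2.2) now gives (2.3), and Lemma 5.2(i) gives the bound on $\mathbf l$. The rearrangement is valid because each $\zeta_{F,\xi}(\mathbf s+\mathbf l,\mathbf y)$ converges absolutely for large $\Re s_\alpha$. ∎

## 6. Proof of Theorem 2.3 (even or invariant exponents)

From now on we use the following standard fact, which we call *independence*. Let $\chi_j$ be distinct characters of a lattice, and let $R_j$ be rational functions. If $\sum\chi_jR_j$ is defined and vanishes at all lattice points of a non-empty open cone, then every $R_j$ is zero. Indeed, after clearing denominators we have an exponential polynomial that vanishes on arbitrarily large boxes.

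**Case (b).** Fix $\nu\in P_{I++}$. Apply (5.3) and (5.4) to the lattice $\mathbb Z\nu+M$, with $u(n\nu+\mu)=n$. This expands $g(n\nu)$, for every $\mathbf y$ by continuity.

Each vertex $v$ is non-zero. The roots not orthogonal to $v$ span a non-zero $W$-stable subspace, hence all of $V$. So the forms $a\notin\mathcal A_v$ span $N^*$, and Lemma 5.2(ii) shows that the inequality (5.4) is strict. Therefore the coefficient of $n^{-K}$ in (5.3) is a combination of characters of $n$ which is non-zero at $n=0$. By independence, $g(n\nu)\ne0$ for some $n\geq1$.

**Reduction for (c) and (d).** By (b) we may assume that some exponent is odd. Extend $\mathbf k$ to a $W$-invariant function on $\Delta$, and put
$$
f(\lambda)=\prod_{\alpha\in\Delta_+}\alpha^\vee(\lambda)^{-k_\alpha},\qquad Z(z)={\sum_{\lambda\in P}}'f(\lambda)e(\langle z,\lambda\rangle).
$$
Adding $u\in V_I$ to $\mathbf y$ multiplies $g(\nu)$ by $e(\langle u,\nu\rangle)$ and does not affect (R). So we may assume $\mathbf y\in N$. Then the Weyl group of $\Delta_I$ fixes $\mathbf y$ and permutes $\Delta^*$.

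Consequently, if $S\equiv0$, every coset of $M$ contributes zero to $Z$ on $\mathbf y+V_I$. Suppose that (R) fails. Then a generic $z\in\mathbf y+V_I$ satisfies $\langle\alpha,z\rangle\notin\mathbb Z$ for all $\alpha$ with $k_\alpha$ odd. It suffices to find such a $z$ with $Z(z)\ne0$.

**Case (c).** Let $k_\alpha=2h-1$. Let $G$ be the compact simply connected group with root system $\Delta$, and let $t$ be the image of $z$ in its maximal torus $V/Q^\vee$. The element $t$ is regular. By Weyl's character and dimension formulas, $Z(z)$ is a non-zero multiple of
$$
\sum_\chi\chi(t)\chi(1)^{1-2h},
\tag{6.1}
$$
where $\chi$ runs over the irreducible characters of $G$. The series converges locally uniformly on the regular set, because there the characters are locally uniformly bounded and $\sum\chi(1)^{-1}<\infty$.

Let $\mathsf p$ be the image of Haar measure under $G^{2h}\to G$, $(a_i,b_i)\mapsto\prod[a_i,b_i]$. Frobenius' formula states that $\int\chi\,d\mathsf p=\chi(1)^{1-2h}$ (see [7], [12]). So (6.1) is the continuous density of $\mathsf p$ on the regular set.

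Following Gotô [1], let $a\in G$ represent a Coxeter element. Then $b\mapsto[a,b]$ is an isogeny of the torus, so $t=[a,b]$ for some $b$ in the torus. At $(a,b,1,\dots,1)$, the image of the differential contains the tangent spaces of the torus and of the conjugacy class of $t$. These span the tangent space of $G$, since $t$ is regular. Hence $\mathsf p$ dominates a positive multiple of Haar measure near $t$, and (6.1) is positive.

**Case (d).** By (c) we may assume that the roots of one length have exponent at least $2$. The roots with odd exponent form a root system of rank $r$. Let $W_o$ be its Weyl group, $\rho_o$ its Weyl vector, and $\pi_o$ the product of its positive coroots. Put $A_\lambda(z)=\sum_{w\in W_o}\det(w)e(\langle z,w\lambda\rangle)$. Since $f$ is alternating under $W_o$,
$$
Z=|W_o|^{-1}{\sum_\lambda}'f(\lambda)A_\lambda .
$$
By Weyl's formulas, $A_\lambda(z)/A_{\rho_o}(z)$ tends to $\pi_o(\lambda)/\pi_o(\rho_o)$ as $z\to0$, and is bounded by the absolute value of this limit.

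The function $f\pi_o$ is positive on regular weights. It is summable, because $r$ independent coroots occur in its denominator with exponent at least $2$. By dominated convergence, $Z(z)/A_{\rho_o}(z)$ has a positive limit. Thus $Z(z)\ne0$ for small generic $z\in V_I$. ∎

## 7. Proof of Theorem 2.3 ($|I|=r-1$ case)

### 7.1. Laurent coefficients

Let $\omega=\lambda_p$, where $p\notin I$, and let $\eta\in[0,1)$ be the fractional part of $\langle\mathbf y,\omega\rangle$. For $\gamma\in\Delta^*$ and $\nu\in P_I$ put
$$
b_\gamma=\gamma^\vee(\omega),\qquad a_\gamma(\nu)=-\gamma^\vee(\nu)/b_\gamma,\qquad \chi_{\gamma,q}(\nu)=e\bigl((\eta+q)a_\gamma(\nu)\bigr)\quad(0\le q<b_\gamma).
$$
Let $c_{\gamma,j}$ be the coefficient of $(x-a_\gamma)^{-j}$ in the Laurent expansion of $\prod_{\delta\in\Delta^*}(x-a_\delta)^{-k_\delta}$ at $a_\gamma$. It is a homogeneous rational function of $\nu$ of degree $j-K$.

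Let $B_j$ be the Bernoulli polynomials. Their Fourier series give, for $0<\eta<1$, $j\ge0$ and $ba\in\mathbb Z$,
$$
\sum_{x\in\mathbb Z,\ x\ne a}\frac{e(\eta x)}{(x-a)^j}=-\frac{(2\pi\sqrt{-1})^j}{j!}\,b^{j-1}\sum_{q=0}^{b-1}B_j\Bigl(\frac{\eta+q}b\Bigr)e((\eta+q)a).
$$
Suppose the numbers $a_\gamma(\nu)$ are distinct. Lemma 5.1, with continuity at $\eta=0$, then gives
$$
g(\nu)=-\frac{e(\langle\mathbf y,\nu\rangle)}{\prod_\gamma b_\gamma^{k_\gamma}}\sum_{\gamma,q}\chi_{\gamma,q}(\nu)\sum_{j=0}^{k_\gamma}\frac{(2\pi\sqrt{-1})^j}{j!}\,b_\gamma^{j-1}B_j\Bigl(\frac{\eta+q}{b_\gamma}\Bigr)c_{\gamma,j}(\nu).
\tag{7.1}
$$

Assume $S\equiv0$. By independence and homogeneity, for every character $\chi$ and every $j\ge0$,
$$
\sum_{(\gamma,q):\ \chi_{\gamma,q}=\chi}b_\gamma^{j-1}B_j\Bigl(\frac{\eta+q}{b_\gamma}\Bigr)c_{\gamma,j}=0 .
\tag{7.2}
$$
Taking $j=0$ and summing over $\chi$, we see that the rational function
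$$
R=\sum_{\gamma\in\Delta^*}c_{\gamma,0}
$$
is zero. We now study its poles.

The differences $a_\beta-a_\gamma=\gamma^\vee/b_\gamma-\beta^\vee/b_\beta$ lie in $V_I$. A *block* is a maximal set of at least two roots $\gamma$ whose points $a_\gamma$ are collinear. Equivalently, it is $\Delta^*\cap\Pi$ for a plane $\Pi$ spanned by two roots of $\Delta^*$. Its direction is the line $\Pi\cap V_I$. A block is *isolated* if no other block has the same direction. Note that $c_{\gamma,0}$ has no pole along $\ell=0$ unless $\gamma$ lies in a block of direction $\mathbb R\ell$.

**Lemma 7.1.** *Let $B$ be a block of direction $\mathbb R\ell$, and put $K_B=\sum_{\gamma\in B}k_\gamma$.*

(i) *If $|B|=2$, then $\sum_{\gamma\in B}c_{\gamma,0}$ has a pole of order exactly $K_B$ along $\ell=0$.*

(ii) *The same holds for three equally spaced points with exponents $m_-,m_0,m_+$, unless $m_0$ is odd and $m_-=m_+$. In that exceptional case the two outer $c_{\gamma,0}$ have poles of order exactly $K_B$, and the middle one has smaller order.*

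*Proof.* Write $a_\gamma=a+x_\gamma\ell$ for $\gamma\in B$, with $x_\gamma\in\mathbb R$. Then
$$
c_{\gamma,0}=\ell^{-K_B}\Bigl(\tau_\gamma\prod_{\delta\notin B}(a-a_\delta)^{-k_\delta}+O(\ell)\Bigr),
$$
where $\tau_\gamma$ is the constant term of $\prod_{\delta\in B}(x-x_\delta)^{-k_\delta}$ at $x_\gamma$. None of the factors $a-a_\delta$ is proportional to $\ell$. So we only need to examine the numbers $\tau_\gamma$.

For (i), both constant terms of $x^{-m}(1-x)^{-n}$ are positive.

For (ii), assume $m_+\ge m_-$ and consider $(1+x)^{-m_-}x^{-m_0}(1-x)^{-m_+}$. Put $A(m,n)=[t^n](2-t)^{-m}(1-t)^{-m_0}>0$. The constant terms at $-1$, $0$ and $1$ are
$$
(-1)^{m_0}A(m_+,m_-),\qquad [x^{m_0}](1-x^2)^{-m_-}(1-x)^{m_--m_+}\ge0,\qquad A(m_-,m_+).
$$
The number $A(m,n)$ increases strictly with $n$. It decreases with $m$, since $A(m+1,n)=\sum_{l=0}^n2^{-l-1}A(m,n-l)$. So the sum of the three terms is positive outside the exceptional case. In that case the middle term is zero. ∎

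Blocks depend only on the lines spanned by the roots, so $B_r$ and $C_r$ can be treated together. For $F_4$, the symmetry of the Coxeter diagram lets us assume that $\omega$ is $(1,0,0,0)$ or $(2,1,1,0)$. We denote the unit vectors by $\varepsilon_j$. In the simply laced types we normalize $\langle\gamma,\gamma\rangle=2$, and we call $\langle v,v\rangle$ the *norm* of $v$.

### 7.2. The case $\Delta^\perp=\emptyset$

We exhibit an isolated block with two elements. By Lemma 7.1 this contradicts $R=0$.

*Simply laced, all $b_\gamma=1$.* No sum of two roots of $\Delta^*$ is a root, so their inner products are non-negative. If all distinct pairs have inner product $1$, then $\Delta^*$ is linearly independent and every pair is an isolated block.

Otherwise take $\beta\perp\gamma$ in $\Delta^*$, and put $\ell=\beta-\gamma$. A parallel difference $\beta_1-\gamma_1$ is a rational multiple of $\ell$ of norm $2$ or $4$. So we may assume that it equals $\ell$. Then $\langle\beta_1,\beta\rangle=2+\langle\beta_1,\gamma\rangle\ge2$, and hence $\beta_1=\beta$.

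*Simply laced, some $b_\gamma\ge2$.* There is a root $\beta$ with $b_\beta=2$. The set $\Delta_1=\{\gamma:b_\gamma=1\}$ spans $V$. Each $\gamma\in\Delta_1\setminus\{\alpha_p\}$ has $\langle\gamma,\gamma-\alpha_p\rangle>0$, so $\gamma-\alpha_i\in\Delta_1$ for some $i\in I$. Thus $\Delta_1$ is connected by steps that change $\langle\gamma,\beta\rangle\in\{0,\pm1\}$ by at most $1$.

If this inner product were never zero, it would be constant. Then $\beta=\pm\omega$, contrary to $\Delta^\perp=\emptyset$. So some $\gamma\in\Delta_1$ is orthogonal to $\beta$, and the block $\{\beta,\gamma\}$ has direction $\ell=\beta-2\gamma$, of norm $10$.

A plane spanned by roots meets the root lattice in a root lattice of type $A_2$ or $A_1^2$, and $A_2$ has no vector of norm $10$. So in any such plane containing $\ell$ we have $\ell=\beta_1-2\gamma_1$ with orthogonal roots $\beta_1,\gamma_1$. The equation $\langle\beta-2\gamma,\gamma_1\rangle=-4$ forces $\gamma_1=\gamma$.

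*Type $B_r$, with $\omega\parallel\varepsilon_1+\dots+\varepsilon_p$ and $p\ge3$.* Take the block $\{\varepsilon_1+\varepsilon_2,\varepsilon_3\}$, with $\ell=\varepsilon_1+\varepsilon_2-2\varepsilon_3$. Suppose that $\ell$ lies in the span of two roots. If their supports are disjoint, they are these two roots up to sign. Otherwise they span a plane $x_1\pm x_2\pm x_3=0$ in the first three coordinates. Both signs must be $+$, so that plane lies in $V_I$.

*Type $F_4$, with $\omega=(2,1,1,0)$.* Take the same two roots, with $\ell=\varepsilon_1+\varepsilon_2-3\varepsilon_3$. In $F_4$, the orthogonal complement of a plane spanned by roots is again spanned by roots. The only roots orthogonal to $\ell$ are $\pm(\varepsilon_1-\varepsilon_2)$ and $\pm\varepsilon_4$. So the block is isolated.

### 7.3. The case $\Delta^\perp=\{\alpha\}$, $\Delta\ne G_2$

The involution $\gamma\mapsto\gamma'=-\sigma_\alpha\gamma$ of $\Delta^*$ satisfies $a_\gamma+a_{\gamma'}=2a_\alpha$. If $\{\gamma,\alpha,\gamma'\}$ is an isolated block, then $R=0$ and Lemma 7.1 show that $k_\alpha$ is odd and $k_\gamma=k_{\gamma'}$.

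In the simply laced types all these blocks are isolated. Indeed, $a_\gamma-a_\alpha=\alpha/2-\gamma$ has norm $3/2$. A difference $a_\gamma-a_\delta$ with $\gamma,\delta\ne\alpha$ and $\delta\ne\gamma,\gamma'$ has norm $2$ or $4$, so it is not a rational multiple of such a vector.

In the other types the points $a_\gamma-a_\alpha$ are $0$ and those in the table, where $u=(\varepsilon_1-\varepsilon_2)/2$. Both nodes of $B_2$ give the first row.

| $\Delta$ and direction of $\omega$ | points whose block through $0$ is isolated | other points |
|---|---|---|
| $B_r$, $\varepsilon_1$ | $\pm\varepsilon_j\ (j\ge2)$ | none |
| $B_r\ (r\ge3)$, $\varepsilon_1+\varepsilon_2$ | $\pm u\pm\varepsilon_j\ (j\ge3)$ | $\pm u$ |
| $F_4$, $\varepsilon_1$ | $\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4$ | $\pm\varepsilon_j\ (j\ge2)$ |

To treat the last column, let $(v,w)$ be $(u,u+\varepsilon_3)$ or $(\varepsilon_j,\varepsilon_2+\varepsilon_3+\varepsilon_4)$. Exactly two blocks have direction $v+w$, namely $\{v,-w\}$ and $\{-v,w\}$. Their poles cancel, so their exponent sums agree by Lemma 7.1(i). The exponents at $\pm w$ agree, and hence so do those at $\pm v$. We have shown that $k_\alpha$ is odd and $\sigma_\alpha\mathbf k=\mathbf k$.

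Now take an isolated block $\{\beta,\alpha,\beta'\}$, spanning a plane $\Pi$. Apply (7.2) with $j=0$ and $\chi=\chi_{\beta,0}$. By Lemma 7.1(ii), only $c_{\beta',0}$ can cancel the pole of $c_{\beta,0}$. Hence $\chi_{\beta',q}=\chi_{\beta,0}$ for some $q$. The vector
$$
z=\bigl((\eta+q)\beta'^\vee-\eta\beta^\vee\bigr)/b_\beta
$$
is therefore integral on $P_I$. It takes the value $q$ on $\omega$, so $z\in Q^\vee$.

Write $\alpha=\kappa\omega$ with $\kappa\in\mathbb N$. Then $\beta'^\vee=\kappa b_\beta\alpha^\vee-\beta^\vee$. The system $\Delta\cap\Pi$ has type $A_2$ or $B_2$, so the non-orthogonal coroots $\alpha^\vee,\beta^\vee$ form a basis of $Q^\vee\cap\Pi$. The coefficient $\kappa(\eta+q)$ of $\alpha^\vee$ in $z$ is thus an integer. This says that $\langle\alpha,\mathbf y\rangle\in\mathbb Z$, and (R) follows.

### 7.4. The case $G_2$

Let $\nu_0=\lambda_i$, where $I=\{i\}$. The positive coroots are the forms $m$, $n$, $m+n$, $m+2n$, $m+3n$, $2m+3n$. So the two choices of $I$ give
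$$
\begin{aligned}
(a_\gamma(\nu_0))&=(0,-1,-\tfrac32,-2,-3),&(b_\gamma)&=(1,1,2,1,1);\\
(a_\gamma(\nu_0))&=(0,-\tfrac13,-\tfrac12,-\tfrac23,-1),&(b_\gamma)&=(1,3,2,3,1).
\end{aligned}
$$
The middle entry belongs to the root $\alpha\in\Delta^\perp$.

Write $(\chi_{\gamma,q}/\chi_{\alpha,0})(\nu_0)=e(\theta)$. The root $\alpha$ gives $\theta=0,\frac12$. The other roots give $\pm\frac\eta2,\pm\frac{3\eta}2$ in the first case, and $\pm\frac\eta2,\pm\frac\eta6+\frac13\mathbb Z$ in the second. In both cases they miss one of $0,\frac12$ modulo $1$. By (7.2) there is therefore a $q\in\{0,1\}$ with
$$
B_j\bigl((\eta+q)/2\bigr)\,c_{\alpha,j}=0\qquad(j\ge0).
\tag{7.3}
$$

The substitution $X=2x+3$, or $X=6x+3$, moves the five points to $3,1,0,-1,-3$. Label the exponents by these values. Then $c_{\alpha,k_0-l}$ is a non-zero multiple of
$$
h_l=[X^l]\prod_{n=\pm1,\pm3}(1-X/n)^{-k_n},
$$
and $h_l>0$ for even $l$ by (5.2). We use (7.3) three times.

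- The case $j=0$ shows that $k_0$ is odd.
- The case $j=k_0$ gives $\eta=0$, since a Bernoulli polynomial of odd degree has no zeros in $[0,1)$ other than $0$ and $\frac12$.
- The case $j=k_0-1$ gives $h_1=0$, that is, $k_3-k_{-3}=-3\delta$ with $\delta=k_1-k_{-1}$.

Put $\psi(X)=\prod_n(X-n)^{-k_n}$, over all five points. Then $g(\nu_0)$ is a non-zero multiple of $\sum(\psi(X)+\psi(-X))$, taken over $X=5,7,9,\dots$ or over $X=9,15,21,\dots$. Since $K$ is odd,
$$
-\frac{\psi(-X)}{\psi(X)}=\Bigl(\frac{X-1}{X+1}\Bigl(\frac{X+3}{X-3}\Bigr)^3\Bigr)^{\delta}.
$$
The base exceeds $1$ for $X>3$. If $\delta\ne0$, all terms of the sum are non-zero and have the same sign, contrary to $g(\nu_0)=0$. Hence $\delta=0$, and (R) holds. This completes the proof of Theorem 2.3. ∎

## 8. Proof of Theorem 2.2(ii)

The pole computations of Section 7 do not use the assumption $S\equiv0$. For the four pairs they show that $R$ has a pole along $\ell=0$, where $\ell\in V_I$ is as follows.

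- For $(E_6,D_5)$ and $(E_7,E_6)$, all $b_\gamma=1$ and $|\Delta^*|>r$. So Section 7.2 gives an $\ell$ of norm $4$.
- For $(E_8,E_7)$, Section 7.3 gives $\ell=2\gamma-\alpha$, of norm $6$.
- For $(F_4,B_3)$, it gives $\ell=\varepsilon_2+\varepsilon_3+\varepsilon_4$.

In the last two cases we used that $k_\alpha$ is even. In no case is $\ell$ proportional to a root.

Suppose that $S$ is a finite sum of terms (2.4) with $m'\le r-1$. For each term consider the linear maps into $\mathbb R^{\Delta_{I+}}$ given by
$$
E(\nu)=(\alpha^\vee(\nu))_\alpha,\qquad E'(\mu)=(\iota(\alpha)^\vee(\mu)/\rho_\alpha)_\alpha .
$$
The first is defined on $P_I\otimes\mathbb R$, and the second on the space of $\Delta'$. By the uniqueness of Dirichlet coefficients, the term contributes to $g(\nu)$ only through weights $\mu$ with $E'(\mu)=E(\nu)$.

If the image of $E'$ does not contain that of $E$, these $\nu$ lie in a hyperplane. Otherwise $m'=r-1$, and $\Theta=E'^{-1}E$ is a rational isomorphism.

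Pass to a sublattice of finite index in $P_I$ that every $\Theta$ maps into the corresponding weight lattice. Take a small open cone in the dominant cone that avoids all the hyperplanes involved. There $g$ is a finite sum of characters times Laurent monomials in the forms $\beta^\vee\circ\Theta$, with $\beta\in\Delta'$.

Compare this with (7.1). By independence we may replace every character by $1$ and take the part of degree $-K$. It follows that $R$ is a linear combination of these monomials. Hence $\ell$ is proportional to some $\beta^\vee\circ\Theta$. After a linear change of coordinates, some root system $\Delta'$ of rank $r-1$ thus has among its root lines all those of $\Delta_I$ and also $\mathbb R\ell$.

Root systems of ranks $3$, $6$ and $7$ have at most $9$, $36$ and $63$ root lines. These bounds are already attained by $B_3$, $E_6$ and $E_7$. This excludes three of the four pairs.

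For $\Delta_I=D_5$, the system $\Delta'$ must be irreducible with more than $20$ root lines, so its lines are those of $B_5$. Each coordinate hyperplane contains $12$ root lines of $D_5$. In $B_5$, only the coordinate hyperplanes contain that many. The change of coordinates therefore permutes and rescales the axes. But $\ell$ is a difference of two half-spin weights of $D_5$ and has norm $4$, so it has four non-zero coordinates. A root of $B_5$ has at most two, which is a contradiction. ∎
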